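\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\proof}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\medskip}

\title{\textsf{A short proof of the analytical Bethe Ansatz\\
for closed and open $gl(N)$ spin chains}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every eigenvalue of the transfer matrix of a rational $gl(N)$
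spin chain is a dressed pseudo-vacuum eigenvalue whose parameters obey the
Bethe equations. The representations and the inhomogeneities are arbitrary.
The chain is either closed, or open with any diagonal reflection matrix at one
end and the identity at the other. The proof lowers the rank by one at a time,
and each step rests on Cauchy's theorem and the Nullstellensatz. It needs no
fusion, no $Q$-operators and no counting of solutions.
\end{abstract}

\noindent MSC: 81R50, 17B37, 82B23

\section{Introduction}

The analytical Bethe Ansatz \cite{Resh} predicts the spectrum of a transfer
matrix without constructing its eigenvectors. Arnaudon, Cramp\'e, Doikou,
Frappat and Ragoucy \cite{ACDFR} used it to obtain the Bethe equations of closed
and open $gl(N)$ chains with an arbitrary representation at each site; for
closed chains see also \cite{OW}. They take as a hypothesis that each eigenvalue
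is a dressing of the pseudo-vacuum eigenvalue by rational functions of a
prescribed shape. Once this is granted, the equations follow from a residue
computation. The difficulty lies in the hypothesis.

The nested algebraic Bethe Ansatz \cite{KR,dVGR,BR1,BR2} goes in the opposite
direction: a solution of the equations gives an eigenvalue if its Bethe vector
is non-zero. For closed chains, several methods reach all the eigenvalues.
Mukhin, Tarasov and Varchenko \cite{MTV} describe the kernel of the difference
operator formed by the fused transfer matrices. They use Bethe vectors for all
these matrices in the case of vector representations, and a continuity principle
for difference operators. Other routes go through oscillator $Q$-operators
\cite{BFLMS} or through separation of variables and fusion \cite{MN,RV}. For
quantum affine algebras, the dressed form and the Bethe equations are proved in
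\cite{FH,FJMM2} using infinite-dimensional representations of a Borel
subalgebra. For open chains, $Q$-operators are available in rank one
\cite{FS,VW}. We know of no earlier proof that covers every eigenvalue of the
open chains of \cite{ACDFR}.

We give an elementary proof of both theorems of \cite{ACDFR}, hypothesis
included:
\begin{itemize}
\item[-] Every eigenvalue of a closed chain has the dressed form, and the Bethe
equations hold (Theorem \ref{th:closed}).
\item[-] The same is true for an open chain with any diagonal reflection matrix
and $K^+=1$ (Theorem \ref{th:open}).
\item[-] Nothing is assumed about irreducibility of the chain, genericity of its
parameters or simplicity of the Bethe roots.
\end{itemize}

The idea is as follows. Pair an eigencovector with a product of creation
operators of the first nesting level. If the eigenvalue did not come from a chain
of rank one less, the Nullstellensatz would force a certain contour integral of
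this pairing to vanish. For a small twist the integral is easily seen to be
non-zero. Since the conclusion is an algebraic condition, it then holds for every
twist. Only the fundamental transfer matrix is used, and the same argument
serves for both types of chain.

Several ingredients are borrowed. The off-shell formula and its proof by symmetry
are those of the algebraic Bethe Ansatz \cite{KR,Skl,dVGR,BR2}, and Lemma
\ref{lem:red} is a block version of computations in \cite{MR,BR2}. We prove
both. The off-shell formula is read as a linear equation for scalar products in
\cite{BS}. Strings at a degenerate twist appear in the completeness proof of
\cite{TV}, and a passage from generic to all parameters in \cite{MTV}. The
closest idea is that of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM1}, who realise
a Hamiltonian of quantum toroidal $gl(1)$ as a multiplication operator on a
quotient of a space of functions, and propose to deform from zero twist. Our
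contribution is to use a matrix form of the Grothendieck residue (Lemma
\ref{lem:res}), which makes it unnecessary to describe such a quotient or to
solve the Bethe equations.

Section \ref{sec:closed} treats closed chains and contains the whole method.
Section \ref{sec:open} supplies the formulas needed for open chains. We set
$\hbar=1$; a general $\hbar\neq0$ is recovered by rescaling.

\section{Closed spin chain}\label{sec:closed}

\subsection{Monodromy and transfer matrices}

Let $R(u)=1-\cP/u$, where $\cP$ is the permutation operator. For $1\le n\le\ell$,
let $V_n$ be the finite-dimensional irreducible $gl(N)$-module of highest weight
$(\alpha^n_1,\dots,\alpha^n_N)$, and let $a_n\in\CC$. On
$V=V_1\otimes\dots\otimes V_\ell$ put
\begin{equation}
T(u)=L_1(u)\cdots L_\ell(u),\qquad
L_n(u)=u+a_n-\sum_{i,j}E_{ij}\otimes e^{(n)}_{ji}.
\end{equation}
A site carrying the vector representation has $L_n(u)=u+a_n-\cP$, and is called a
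vector site. The monodromy matrix satisfies
\begin{equation}\label{RTT}
R_{01}(u-w)\,T_0(u)\,T_1(w)=T_1(w)\,T_0(u)\,R_{01}(u-w).
\end{equation}
We split $\CC^N=\CC\oplus U$, with $U$ spanned by the last $N-1$ basis vectors,
and write
\begin{equation}
T(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix},\qquad
t_z(u)=A(u)+z\tr D(u).
\end{equation}
The transfer matrix of the chain is $t(u)=t_1(u)$. For each fixed twist $z$, the
$t_z(u)$ commute by (\ref{RTT}).

An \emph{eigenvalue} of a commuting polynomial family $t(u)$ is a polynomial
$\Lambda(u)$ such that $t(u)v=\Lambda(u)v$ for some $v\neq0$ independent of $u$.
By simultaneous triangularisation, this is equivalent to
$\det(t(u)-\Lambda(u))\equiv0$, and also to the existence of an eigencovector.

\subsection{Representations}\label{sec:rep}

Define the polynomials
\begin{equation}
P_k(u)=\prod_{n=1}^\ell(u+a_n-\alpha_k^n),\qquad 1\le k\le N.
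\end{equation}
Let $V_n^0\subset V_n$ be the eigenspace of $e_{11}$ with eigenvalue
$\alpha_1^n$. It is the irreducible $gl(N-1)$-module of highest weight
$(\alpha^n_2,\dots,\alpha^n_N)$, and it generates $V_n$ under the operators
$e_{i1}$, $i\ge2$. On $V^0=V^0_1\otimes\dots\otimes V^0_\ell$ each $L_n$ is block
triangular. Hence $C(u)$ vanishes on $V^0$, $A(u)$ acts as $P_1(u)$, and $D(u)$
acts as the monodromy matrix $T^0(u)$ of the $gl(N-1)$ chain with sites $V_n^0$.

Let $V[M]\subset V$ be the eigenspace of the total $e_{11}$ with eigenvalue
$\sum_n\alpha_1^n-M$. It is preserved by $t_z(u)$, and $B(u)$ raises $M$ by one.

\subsection{Analytical Bethe Ansatz}

\subsubsection{Off-shell action}

From now on, subscripts on $B$, $D$, $R$ and $\cP$ label copies of $U$. With
$x=u-w$, the relation (\ref{RTT}) contains
\begin{align}
A(u)B_1(w)&=\frac{x+1}{x}\,B_1(w)A(u)-\frac1x\,B_1(u)A(w),\label{AB}\\
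D_0(u)B_1(w)&=B_1(w)D_0(u)R_{01}(x)+\frac1x\,B_1(u)D_0(w)\cP_{01},\label{DB}\\
B_1(u)B_2(w)&=B_2(w)B_1(u)\,S_{12}(x),\qquad S(x)=\frac{x-\cP}{x-1}.\label{BB}
\end{align}
For $w=(w_1,\dots,w_M)$ put $q(u)=\prod_j(u-w_j)$ and
\begin{align}
\Phi&=B_1(w_1)\cdots B_M(w_M):\ U^{\otimes M}\otimes V\longrightarrow V,\\
X(u)&=\frac{q(u+1)}{q(u)}A(u)+z\tr_0 D_0(u)R_{0M}(u-w_M)\cdots R_{01}(u-w_1).
\end{align}
By (\ref{BB}) we can move the $j$-th factor of $\Phi$ to the front:
\begin{equation}\label{front}
\Phi=\Phi_j(w_j)S_j,\qquad \Phi_j(u)=B_j(u)\prod_{k\ne j}B_k(w_k),\qquad
S_j=\prod_{k<j}S_{kj}(w_k-w_j),
\end{equation}
where the products are ordered by increasing $k$.

\begin{lemma}\label{lem:off}
With $\psi(u,w)=1/(u-w)$, one has
\begin{equation}\label{off}
t_z(u)\Phi=\Phi X(u)-\sum_{j=1}^M\psi(u,w_j)\,\Phi_j(u)\,S_j\Res_{v=w_j}X(v).
\end{equation}
\end{lemma}
\proof For $M=1$ the residue is $A(w_1)-zD_1(w_1)$, and (\ref{off}) follows from
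(\ref{AB}) and the trace of (\ref{DB}).

In general, put $w_0=u$. Move $A$ and $D$ to the right and then order the $B$'s.
The entries of $t_z(u)\Phi$ become linear combinations of the monomials
\begin{equation}\label{mono}
\Big(\prod_{0\le k\le M,\ k\neq j}T_{1i_k}(w_k)\Big)Z(w_j),\qquad i_k\ge2,
\end{equation}
where $Z$ is an entry of $A$ or $D$. We say that (\ref{mono}) has type $j$. The
coefficients are rational in $w_0,\dots,w_M$ and do not depend on the chain.

They do not depend on the order of the steps either. To see this, take $M+1$
vector sites with $a_n=-w_n$, $0\le n\le M$, and let all the differences
$w_n-w_m$ tend to infinity. Then $T_{ik}(w_n)/\prod_{m\ne n}(w_n-w_m)$ tends to
$-E_{ki}$ acting at site $n$. So the rescaled monomials tend, up to sign, to
distinct tensor products of matrix units. They are therefore linearly independent
on this chain for generic $w_0,\dots,w_M$.

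A term of type $0$ arises only if $A$ or $D$ keeps the argument $u$ at each step.
These terms sum to $\Phi X(u)$. A term of type $1$ arises only from the last term
of the $M=1$ formula, followed by steps which keep the argument $w_1$. These
terms sum to the term $j=1$ of (\ref{off}). For any other $j$, start from
(\ref{front}), and let $X^{(j)}$ be the operator $X$ for the new order of the
factors. Comparing the terms of type $0$ gives $X^{(j)}S_j=S_jX$. The terms of
type $j$ sum to $-\psi(u,w_j)\Phi_j(u)\Res_{v=w_j}X^{(j)}(v)S_j$, as required.
\finproof

\subsubsection{A residue criterion}

The next lemma produces the Bethe roots.

\begin{lemma}\label{lem:res}
Let $Y(u)$ be a square matrix, polynomial in $u$ and in $w\in\CC^M$, with
$[Y(u),Y(v)]=0$ for each $w$. Put $Y_j=Y(w_j)$. Let $y_1,\dots,y_M$ be affine
coordinates on $\CC^M$, and let $\Delta$ be the polydisc $|y_1|,\dots,|y_M|\le\delta$.
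Assume that each $Y_j$ is invertible at the points of $\Delta$ with
$|y_j|=\delta$. Let $F$ be a row vector such that, for each $u\in\CC$,
\begin{equation}\label{FY}
F\,Y(u)=\sum_jG_j(u)\,Y_j,
\end{equation}
where $F$ and the $G_j(u)$ are holomorphic in $w$ near $\Delta$. If
\begin{equation}
I(F)=\oint_{|y_1|=\dots=|y_M|=\delta}F\,Y_1^{-1}\cdots Y_M^{-1}\,dy_1\cdots dy_M
\end{equation}
is not zero, then there is $w\in\CC^M$ at which $\det Y(u)=0$ for all $u$.
\end{lemma}
\proof Suppose not. By the Nullstellensatz, $1=\sum_rf_r\det Y(u_r)$ for finitely
many $u_r\in\CC$ and $f_r\in\CC[w]$. The adjugate of $Y(u_r)$ is a polynomial in
$Y(u_r)$, so it commutes with $Y_j$. Hence (\ref{FY}) gives
\[
F=\sum_rf_r\,F\,Y(u_r)\adj Y(u_r)=\sum_jH_jY_j,\qquad
H_j=\sum_rf_r\,G_j(u_r)\adj Y(u_r).
\]
The integrand of $I(H_jY_j)$ is $H_j\prod_{k\ne j}Y_k^{-1}$. It is holomorphic in
$|y_j|\le\delta$ when the other variables lie on their circles. By Cauchy's
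theorem $I(F)=0$, a contradiction.
\finproof

We shall centre the polydisc at the following points. Suppose that
$a_m-a_n\notin\ZZ$ for $m\ne n$, and let $c_n=\alpha_1^n-a_n$ be the zeros of
$P_1$. Given $m_1+\dots+m_\ell=M$ with $m_n\ge0$, the \emph{string point}
$p\in\CC^M$ is the concatenation of the increasing strings
$(c_n-m_n+1,\dots,c_n-1,c_n)$.

\begin{lemma}\label{lem:str}
(i) The coordinates of $p$ are distinct, and each $S_j$ is regular at $p$.\\
(ii) There are affine coordinates $y_j$ centred at $p$ such that
$P_1(w_j)q(w_j+1)=y_jh_j(w)$, with $h_j$ a polynomial and $h_j(p)\neq0$.\\
(iii) For generic $a=(a_1,\dots,a_\ell)$, the images of $U^{\otimes M}\otimes V^0$
under the maps $\Phi(p)$, as $p$ runs over the string points, span $V[M]$.
\end{lemma}
\proof (i) The poles of $S_j$ are at $w_k=w_j+1$ with $k<j$, and the strings are
increasing.

(ii) Exactly one linear factor of $P_1(w_j)\prod_{k\ne j}(w_j-w_k+1)$ vanishes at
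$p$. It is $y_j=w_j-c_n$ if $p_j$ ends the $n$-th string, and
$y_j=w_j-w_{j+1}+1$ otherwise.

(iii) Let all the differences $a_m-a_n$ tend to infinity. If $p_j$ lies in the
$n$-th string, then $T_{1i}(p_j)/\prod_{m\ne n}(a_m-a_n)$ tends to
$-e^{(n)}_{i1}$ for $i\geq2$. The products of $M$ such operators, applied to
$V^0$, span $V[M]$. Spanning is a Zariski open condition on $a$.
\finproof

\subsubsection{Lowering the rank}

Given $w_1,\dots,w_m$, consider on $U^{\otimes m}\otimes V^0$ the operator
\begin{equation}
t'(u)=\tr_0T^0_0(u)\,(u-w_m-\cP_{0m})\cdots(u-w_1-\cP_{01}).
\end{equation}
It is the transfer matrix of the $gl(N-1)$ chain with the sites $V^0_n$ and $m$
additional vector sites.

\begin{proposition}\label{prop:closed}
Let $N\geq2$, and let $a$ and $z$ be arbitrary. For each eigenvalue $\Lambda$ of
$t_z$ on $V[M]$, there are $m\le M$, numbers $w_1,\dots,w_m$ and an eigenvalue
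$\Lambda'$ of $t'$ such that, with $q(u)=\prod_{j\le m}(u-w_j)$,
\begin{equation}
q(u)\Lambda(u)=P_1(u)\,q(u+1)+z\Lambda'(u).
\end{equation}
\end{proposition}
\proof On $U^{\otimes M}\otimes V^0$ consider the commuting polynomial family
\begin{equation}\label{Y}
Y(u)=q(u)\big(X(u)-\Lambda(u)\big)=P_1(u)q(u+1)+z\,t'(u)-\Lambda(u)q(u).
\end{equation}
We look for $w$ with $\det Y(u)\equiv0$.

\emph{Step 1: generic $a$ and small $z$.} Let $\omega$ be an eigencovector on
$V[M]$ with eigenvalue $\Lambda$, and put $F=\omega\Phi$. The residue of $X$ at
$w_j$ is $Y_j/q'(w_j)$. So Lemma \ref{lem:off} gives (\ref{FY}), with
\[
G_j(u)=\frac{q(u)\psi(u,w_j)}{q'(w_j)}\;\omega\,\Phi_j(u)S_j .
\]
Around each string point $p$, fix a polydisc on which the $h_j$ and $q'(w_j)$ do
not vanish and the $S_j$ are regular. The $G_j(u)$ are holomorphic there. The
matrix $Y_j=y_jh_j+z\,t'(w_j)$ does not depend on $\Lambda$, and for small $z$ it
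is invertible where $|y_j|=\delta$. Let $I_p$ be the corresponding integral. The
map $I_p(\Phi)$ is continuous in $z$, and at $z=0$ it equals
$(2\pi i)^M\Phi(p)/\prod_jh_j(p)$. By Lemma \ref{lem:str}(iii), the images of the
$I_p(\Phi)$ span $V[M]$ for all small $z$. Hence $I_p(F)=\omega I_p(\Phi)\ne0$
for some $p$, and Lemma \ref{lem:res} provides $w$.

\emph{Step 2: all $a$ and $z$.} The matrix (\ref{Y}) has degree one in each
$w_j$. Up to sign, the coefficient of $w_j$ is the same matrix with the $j$-th
vector site deleted, tensored with the identity of $U$. So the condition
$\det Y(u)\equiv0$ extends to $w\in({\mathbb P}^1)^M$, where $w_j=\infty$ means
that the site is deleted. Let ${\cal Z}$ be the set of triples $(a,z,\Lambda)$,
$\deg\Lambda\le\ell$, for which it holds at some such $w$. Since
$({\mathbb P}^1)^M$ is projective, ${\cal Z}$ is Zariski closed.

Let $f$ be a polynomial vanishing on ${\cal Z}$. In $f$, replace the coefficients
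of $\Lambda$ by those of $t_z(u)|_{V[M]}$, which commute. The result is a matrix,
polynomial in $(a,z)$. Its eigenvalues are the numbers $f(a,z,\Lambda)$, where
$\Lambda$ runs over the eigenvalues of $t_z$ on $V[M]$. By Step 1 it is nilpotent
on a Zariski dense set of $(a,z)$, hence everywhere. Thus
$(a,z,\Lambda)\in{\cal Z}$ for every eigenvalue.
\finproof

\subsubsection{Dressing functions and Bethe equations}

Given polynomials $Q_1,\dots,Q_{N-1}$, put $Q_0=Q_N=1$ and
\begin{equation}\label{dress}
\cD_k(u)=\frac{Q_{k-1}(u-1)}{Q_{k-1}(u)}\,\frac{Q_k(u+1)}{Q_k(u)},\qquad
e_x(\lambda)=\frac{\lambda-x/2}{\lambda+x/2}.
\end{equation}
Bethe equations are always understood with their denominators cleared. They then
hold as written whenever no denominator vanishes. Section \ref{sec:ex} shows why
this convention is needed.

\begin{theorem}\label{th:closed}
For every eigenvalue $\Lambda$ of $t(u)$ there are polynomials
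$Q_k(u)=\prod_{n=1}^{M^{(k)}}(u-\lambda^{(k)}_n-\frac k2)$ such that
$\Lambda=\sum_{k=1}^NP_k\cD_k$ and, for $1\le k\le N-1$ and $1\le n\le M^{(k)}$,
\begin{multline}\label{BE}
\prod_{m=1}^{M^{(k-1)}}e_{-1}\big(\lambda^{(k)}_n-\lambda^{(k-1)}_m\big)
\prod_{m\ne n}e_{2}\big(\lambda^{(k)}_n-\lambda^{(k)}_m\big)
\prod_{m=1}^{M^{(k+1)}}e_{-1}\big(\lambda^{(k)}_n-\lambda^{(k+1)}_m\big)\\
=\frac{P_k(\lambda^{(k)}_n+\frac k2)}{P_{k+1}(\lambda^{(k)}_n+\frac k2)}.
\end{multline}
\end{theorem}
\proof Apply Proposition \ref{prop:closed} with $z=1$ repeatedly, starting from
$\Lambda_0=\Lambda$. Call $Q_k$ and $\Lambda_k$ the polynomials $q$ and
$\Lambda'$ given by the $k$-th step. The vector sites created at step $k-1$
contribute to step $k$ the factor $Q_{k-1}(u-1)$ in $A$ and the scalar factor
$Q_{k-1}(u)$ in $D$. Therefore
\begin{equation}\label{rec}
Q_k(u)\Lambda_{k-1}(u)=P_k(u)Q_{k-1}(u-1)Q_k(u+1)+Q_{k-1}(u)\Lambda_k(u).
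\end{equation}
This also holds for $k=N$ with $\Lambda_N=0$, since the last chain is a $gl(1)$
chain. Dividing by $Q_{k-1}Q_k$ and summing over $k$ gives
$\Lambda=\sum_kP_k\cD_k$.

Now let $u=\lambda^{(k)}_n+\frac k2$. Let $\check Q_k$ be $Q_k$ with its $n$-th
factor removed, so that $Q_k(u\pm1)=\pm\check Q_k(u\pm1)$. At this point, the
relations (\ref{rec}) for $k$ and $k+1$ read
\begin{align*}
Q_{k-1}(u)\Lambda_k(u)&=-P_k(u)Q_{k-1}(u-1)\check Q_k(u+1),\\
Q_{k+1}(u)\Lambda_k(u)&=-P_{k+1}(u)\check Q_k(u-1)Q_{k+1}(u+1).
\end{align*}
Eliminating $\Lambda_k(u)$ gives
\begin{equation}\label{cleared}
P_k(u)Q_{k-1}(u-1)\check Q_k(u+1)Q_{k+1}(u)
=P_{k+1}(u)Q_{k-1}(u)\check Q_k(u-1)Q_{k+1}(u+1),
\end{equation}
which is (\ref{BE}).
\finproof

\noindent\textbf{Remarks}
\begin{enumerate}
\item For an eigenvector of weight $\mu$ one can take
$M^{(k)}\le\sum_{i>k}(\mu_i-\sum_n\alpha^n_i)$. Indeed, all the maps above respect
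weights, so $V[M]$ may be replaced by a weight space. Deleting a vector site can
only lower the components of the weight.
\item Up to a scalar factor in $T(u)$, each finite-dimensional irreducible
representation of the Yangian is a subquotient of a chain with the same highest
weight \cite[Section 3.4]{Mol}. So the theorem covers these representations too.
\end{enumerate}
Both remarks apply equally to Theorem \ref{th:open} below.

\subsection{Example}\label{sec:ex}

Take $N=2$ and four vector sites with $a_n=0$. The singlet of momentum $\pi$ has
$\Lambda(u)=(u-1)^3(u+1)+u^3(u-2)$, which is the dressed form with
$Q_1(u)=u(u-1)$. The roots $\lambda=\pm\frac12$ form the well-known singular
solution. At $\lambda=-\frac12$ both sides of (\ref{BE}) have a vanishing
denominator, while (\ref{cleared}) holds.

\section{Open spin chains with diagonal boundary conditions}\label{sec:open}

\subsection{Reflection matrices and transfer matrix}

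Fix $\xi\in\CC$ and $0\le\cM\le N$. Let $\varepsilon_i=1$ for $i\le\cM$ and
$\varepsilon_i=-1$ for $i>\cM$, and put
$\varepsilon=\diag(\varepsilon_1,\dots,\varepsilon_N)$. The open chain is defined by
\begin{equation}
\cB(u)=T(u)K(u)\bar T(u),\qquad K(u)=\xi+u\varepsilon,\qquad
\bar T(u)=\rho(u)\,T(-u)^{-1},
\end{equation}
and its transfer matrix is $b(u)=\tr\cB(u)$. We allow any non-zero scalar function
$\rho$ for which $\bar T$ is polynomial. The \emph{standard} choice, which is the
normalisation of \cite{ACDFR}, is
\begin{equation}\label{rho}
\rho(u)=\prod_{k=1}^NP_k(k-1-u).
\end{equation}
It is allowed for the following reason. The operator $\sum E_{ij}\otimes e_{ji}$
on $\CC^N\otimes V_n$ is half a difference of Casimir operators, and it acts as
$\alpha^n_k-k+1$ on the summand obtained by adding $1$ to $\alpha^n_k$. So
$\prod_k(k-1-u+a_n-\alpha_k^n)\,L_n(-u)^{-1}$ is a polynomial in $a_n-u$ with
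leading coefficient $1$.

We use two standard facts from \cite{Skl}. First, $\cB(u)$ obeys the reflection
equation, as $K(u)$ does. In components, with $x=u-w$ and $\sigma=u+w$, it reads
\begin{multline}\label{RE}
[\cB_{ij}(u),\cB_{kl}(w)]=\frac{\cB_{kj}(u)\cB_{il}(w)-\cB_{kj}(w)\cB_{il}(u)}{x}\\
+\frac{\delta_{kj}\big(\cB(u)\cB(w)\big)_{il}-\delta_{il}\big(\cB(w)\cB(u)\big)_{kj}}{\sigma}
-\frac{\delta_{ij}\,[\cB(u),\cB(w)]_{kl}}{x\sigma}.
\end{multline}
Second, the operators $\tr K^+(u)\cB(u)$ commute if $K^+(\frac N2-u)$ is a
numerical solution of the reflection equation. We take
$K^+(u)=\diag(1+z(u-N),1-zu,\dots,1-zu)$. Let $A,B,C,D$ now denote the blocks of
$\cB$, and put
\begin{equation}
\wt D(u)=\frac{A(u)+(2u-1)D(u)}{2u}.
\end{equation}
We obtain the commuting family
\begin{align}
b_z(u)&=(1-zu)\,b(u)+z(2u-N)A(u)=f_1(u)A(u)+f_2(u)\tr\wt D(u),\label{bz}\\
f_1(u)&=\frac{(2u-N)(1+z(u-1))}{2u-1},\qquad f_2(u)=\frac{2u(1-zu)}{2u-1}.\nonumber
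\end{align}
The transfer matrix of interest is $b=b_0$.

\subsection{Representations}

By their weights, the entries $T_{i1}$ and $\bar T_{i1}$ with $i\ge2$ annihilate
$V^0$, and the diagonal blocks of $T$ and $\bar T$ preserve it. Let $T^0$,
$\bar T^0$ and $\varepsilon^0$ be the lower diagonal blocks, the first two being
restricted to $V^0$.

\begin{lemma}\label{lem:red}
On $V^0$, the operator $A(u)$ is the scalar
$\gamma(u)=(\xi+\varepsilon_1u)P_1(u)\rho(u)/P_1(-u)$, and
$\wt D(u)=T^0(u)K'(u)\bar T^0(u)$, where
\begin{equation}
K'(u)=\xi+\tfrac{\varepsilon_1}{2}+(u-\tfrac12)\varepsilon^0,\qquad
\bar T^0(u)=\rho(u)\frac{P_1(1-u)}{P_1(-u)}\,T^0(1-u)^{-1}.
\end{equation}
Thus $\wt D(u)$ is the monodromy matrix of an open $gl(N-1)$ chain in the variable
$u-\frac12$.
\end{lemma}
\proof The $(1,1)$ entry of $\bar T(u)T(-u)=\rho(u)$ shows that
$\bar T_{11}(u)=\rho(u)/P_1(-u)$ on $V^0$. This gives $\gamma$. By (\ref{RTT}),
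\[
\bar T_1(w)R_{01}(u+w)T_0(u)=T_0(u)R_{01}(u+w)\bar T_1(w).
\]
Take the entry $(i,1)$ in space $0$ and $(1,j)$ in space $1$, with $i,j\ge2$. On
$V^0$ it reads
\[
(u+w-1)\,T_{i1}(u)\bar T_{1j}(w)=\big(T^0(u)\bar T^0(w)\big)_{ij}
-\delta_{ij}P_1(u)\bar T_{11}(w).
\]
Setting $u=1-w$ gives the formula for $\bar T^0$. Setting $w=u$ and substituting
into $D_{ij}=\sum_kT_{ik}K_{kk}\bar T_{kj}$ gives
\[
D(u)+\frac{A(u)}{2u-1}=T^0(u)\Big(\xi+u\varepsilon^0
+\frac{\xi+\varepsilon_1u}{2u-1}\Big)\bar T^0(u).
\]
It remains to multiply by $(2u-1)/2u$.
\finproof

\subsection{Analytical Bethe Ansatz}

\subsubsection{Off-shell action}

We now put $q(u)=\prod_j(u-w_j)(u+w_j-1)$ and
\begin{multline}
X(u)=f_1(u)\frac{q(u+1)}{q(u)}A(u)
+f_2(u)\tr_0\Big(R_{01}(u+w_1-1)\cdots R_{0M}(u+w_M-1)\\
\times\wt D_0(u)\,R_{0M}(u-w_M)\cdots R_{01}(u-w_1)\Big).
\end{multline}
For $i=k=1$ and $j,l\ge2$, the relation (\ref{RE}) is (\ref{BB}). So $\Phi$,
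$\Phi_j$ and $S_j$ are defined as before, and (\ref{front}) holds.

\begin{lemma}\label{lem:offopen}
Formula (\ref{off}) holds with $b_z$ in place of $t_z$, and with
\[
\psi(u,w)=\frac{(2u-N)(2w-1)}{(2w-N)(u-w)(u+w-1)}.
\]
\end{lemma}
\proof Put $\theta=x(\sigma-1)$ and $\cP=\cP_{01}$. Take (\ref{RE}) with
$i=k=l=1<j$ and exchange $u$ and $w$. This gives
\begin{equation}\label{ABo}
\theta A(u)B_1(w)=\sigma(x+1)B_1(w)A(u)+B_1(u)\big(xD_1(w)-\sigma A(w)\big).
\end{equation}
Next take $k=1$ and $i,j,l\ge2$, and eliminate the products $AB$ by (\ref{ABo}):
\begin{multline}\label{DBo}
\theta D_0(u)B_1(w)=B_1(w)\big((\sigma-1-\cP)D_0(u)(x-\cP)-(1+\cP)A(u)\big)\\
+B_1(u)\big((\sigma-1)D_0(w)\cP-D_1(w)+(1-(x-1)\cP)A(w)\big).
\end{multline}
Since $\sigma(x+1)-(\sigma-1-\cP)(x-\cP)=(2u-1)(1+\cP)$, these combine into
\begin{equation}\label{DtB}
\wt D_0(u)B_1(w)=B_1(w)R_{01}(\sigma-1)\wt D_0(u)R_{01}(x)+B_1(u)(\cdots),
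\end{equation}
where the dots are linear in $A(w)$ and $D(w)$.

Let $M=1$. By (\ref{ABo}) and (\ref{DtB}), the terms of $b_z(u)B_1(w)$ that begin
with $B_1(w)$ sum to $B_1(w)X(u)$. The trace over space $0$ of the last bracket in
(\ref{DBo}) is $(\sigma-N)D_1(w)-(x-N)A(w)$. By the first expression in
(\ref{bz}), the terms that begin with $B_1(u)$ therefore sum to
\[
-\frac{2u-N}{\theta}\,B_1(u)\big((1+zw)A(w)-(1-zw)D_1(w)\big).
\]
On the other hand,
$\tr_0R_{01}(2w-1)\wt D_0\cP=\frac{2w-N}{2w-1}\wt D_1$, so that
\begin{align*}
\Res_{v=w}X(v)&=\frac{2w(2w-N)}{(2w-1)^2}\big((1+z(w-1))A(w)-(1-zw)\wt D_1(w)\big)\\
&=\frac{2w-N}{2w-1}\big((1+zw)A(w)-(1-zw)D_1(w)\big).
\end{align*}
This proves the case $M=1$.

The general case follows as in Lemma \ref{lem:off}, with (\ref{ABo}) and
(\ref{DtB}) in place of (\ref{AB}) and (\ref{DB}). For the independence of the
monomials, use the same test chain with $K=1$, and let the sums $w_m+w_n$ also
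tend to infinity. Then the rescaled $\bar T(w_n)$ tends to the identity, so the
limits are unchanged.
\finproof

\subsubsection{Lowering the rank}

Given $w_1,\dots,w_m$, consider on $U^{\otimes m}\otimes V^0$ the operator
\begin{multline}
b'(u)=\tr_0\Big((u+w_1-1-\cP_{01})\cdots(u+w_m-1-\cP_{0m})\\
\times\wt D_0(u)\,(u-w_m-\cP_{0m})\cdots(u-w_1-\cP_{01})\Big).
\end{multline}
By Lemma \ref{lem:red} and the identity $(x-\cP)(x+\cP)=x^2-1$, it is the transfer
matrix of an open $gl(N-1)$ chain in the variable $u-\frac12$. This chain has $m$
additional vector sites, with inhomogeneities $w_j-\frac12$.

\begin{proposition}\label{prop:open}
Let $N\ge2$. For each eigenvalue $\Lambda$ of $b$ on $V[M]$, there are $m\le M$,
numbers $w_1,\dots,w_m$ and an eigenvalue $\Lambda'$ of $b'$ such that, with
$q(u)=\prod_{j\le m}(u-w_j)(u+w_j-1)$,
\begin{equation}
(2u-1)\,q(u)\Lambda(u)=(2u-N)\,\gamma(u)\,q(u+1)+2u\,\Lambda'(u).
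\end{equation}
\end{proposition}
\proof A change of $\rho$ multiplies all the terms by the same function, so we
take the standard $\rho$. For an eigenvalue $\Lambda$ of $b_z$, we follow the proof
of Proposition \ref{prop:closed} with
\begin{align*}
Y(u)&=(2u-1)q(u)\big(X(u)-\Lambda(u)\big)\\
&=(2u-N)(1+z(u-1))\gamma(u)q(u+1)+2u(1-zu)\,b'(u)-(2u-1)\Lambda(u)q(u).
\end{align*}
Lemma \ref{lem:offopen} gives (\ref{FY}) for $F=\omega\Phi$, with
\[
G_j(u)=\frac{(2u-1)q(u)\psi(u,w_j)}{(2w_j-1)\,q'(w_j)}\;\omega\,\Phi_j(u)S_j.
\]

\emph{Step 1.} Fix a generic $a^*$ as in Lemma \ref{lem:str}, and mark with a star
the objects of the closed chain with these inhomogeneities. Put
\[
a_n=a_n^*-s,\qquad z=1/s,\qquad w_j=s+v_j,
\]
where $v$ lies in the polydisc chosen earlier around a string point of that chain.
Let $s\to\infty$. We have $T(w_j)=T^*(v_j)$. Also $K(w_j)=s\varepsilon+O(1)$, and
$\bar T(w_j)$ is asymptotic to a scalar. So there is a scalar $c(s)\neq0$ with
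\[
\cB(w_j)/c(s)\longrightarrow T^*(v_j)\,\varepsilon
\]
uniformly in $v$. Moreover $1+z(w_j-1)\to2$, while $2w_j(1-zw_j)$ is bounded and
$b'(w_j)=O(s^Mc(s))$. It follows that, uniformly in $v$,
\[
\frac{\Phi}{c(s)^M}\longrightarrow\Phi^*(v)\,(\varepsilon^0)^{\otimes M},\qquad
\frac{Y_j}{2\varepsilon_1(2s)^{M+1}c(s)}\longrightarrow
P_1^*(v_j)\prod_{k\ne j}(v_j-v_k+1)=y_jh_j.
\]
Up to the invertible factor $(\varepsilon^0)^{\otimes M}$, these are the data of
the closed chain at zero twist. The new poles of $G_j$ lie at $w_j+w_k=1$ and at
$2w_j\in\{1,N\}$, which are outside the polydisc for large $s$. So, for all large
$s$, the images of the $I_p(\Phi)$ span $V[M]$, and Lemma \ref{lem:res} provides
$w$ for every eigenvalue.

\emph{Step 2.} The pairs $(a,z)$ just treated are Zariski dense. Indeed, if a
polynomial $f$ vanishes on them, then $f(a^*-s,1/s)$ vanishes identically in $s$
for generic $a^*$, so $f=0$. The family $b_z(u)$ is polynomial in $(a,z)$. The
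matrix $Y$ has degree two in $w_j$, and its leading coefficient is again obtained,
up to sign, by deleting the $j$-th vector site. Step 2 of Proposition
\ref{prop:closed} thus applies unchanged. Finally we set $z=0$.
\finproof

\subsubsection{Dressing functions and Bethe equations}

Put $\kappa_k(u)=\xi+u$ for $k\le\cM$ and $\kappa_k(u)=\xi+\cM-u$ for $k>\cM$.
Define
\begin{gather}
g_k(u)=\frac{2u(2u-N)\,\kappa_k(u)}{(2u-k+1)(2u-k)},\qquad
\wt e_x(\lambda,\mu)=e_x(\lambda-\mu)\,e_x(\lambda+\mu),\\
\beta_k(u)=P_k(u)\prod_{i<k}P_i(i-u)\prod_{i>k}P_i(i-1-u).
\end{gather}

\begin{theorem}\label{th:open}
Let $\rho$ be standard. For every eigenvalue $\Lambda$ of $b(u)$ there are numbers
$\lambda^{(k)}_n$ with the following properties. If
$Q_k(u)=\prod_{n=1}^{M^{(k)}}\big((u-\frac k2)^2-(\lambda_n^{(k)})^2\big)$ and
$\cD_k$ is given by (\ref{dress}), then $\Lambda=\sum_{k=1}^Ng_k\beta_k\cD_k$.
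Moreover, for $1\le k\le N-1$ and $1\le n\le M^{(k)}$,
\begin{multline}\label{BEo}
\prod_{m=1}^{M^{(k-1)}}\wt e_{-1}\big(\lambda^{(k)}_n,\lambda^{(k-1)}_m\big)
\prod_{m\ne n}\wt e_{2}\big(\lambda^{(k)}_n,\lambda^{(k)}_m\big)
\prod_{m=1}^{M^{(k+1)}}\wt e_{-1}\big(\lambda^{(k)}_n,\lambda^{(k+1)}_m\big)\\
=\frac{\beta_k(\lambda^{(k)}_n+\frac k2)}{\beta_{k+1}(\lambda^{(k)}_n+\frac k2)}
\times\begin{cases}-e_{-\cM-2\xi}\big(\lambda^{(k)}_n\big)&\text{if }k=\cM,\\
1&\text{otherwise.}\end{cases}
\end{multline}
\end{theorem}
\proof Apply Proposition \ref{prop:open} repeatedly, starting from
$\Lambda_0=\Lambda$, and call $Q_k$ and $\Lambda_k$ the polynomials given by the
$k$-th step. That step acts on a $gl(N-k+1)$ chain in the variable
$u-\frac{k-1}2$. By Lemma \ref{lem:red}, the first entry of its reflection matrix
is
\[
\xi+\tfrac12(\varepsilon_1+\dots+\varepsilon_{k-1})
+\varepsilon_k\big(u-\tfrac{k-1}2\big)=\kappa_k(u).
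\]
By the same lemma, the $i$-th step has replaced the factor $P_i(i-1-u)$ of
(\ref{rho}) by $P_i(i-u)$. So the original sites contribute $\beta_k$ to $A$. The
vector sites of step $k-1$ contribute $Q_{k-1}(u-1)$ to $A$ and $Q_{k-1}(u)$ to
$\wt D$. Writing
\[
\Gamma_k(u)=(2u-N)\kappa_k(u)\beta_k(u)Q_{k-1}(u-1)
\]
and $\Lambda_N=0$, we get for $1\le k\le N$
\begin{equation}\label{reco}
(2u-k)Q_k(u)\Lambda_{k-1}(u)=\Gamma_k(u)Q_k(u+1)+(2u-k+1)Q_{k-1}(u)\Lambda_k(u).
\end{equation}
Multiply by $2u/\big((2u-k)(2u-k+1)Q_{k-1}Q_k\big)$ and sum over $k$. The sum
telescopes to $\Lambda=\sum_kg_k\beta_k\cD_k$.

For the Bethe equations, suppose first that $2\xi\notin\ZZ$. Let
$\lambda=\lambda^{(k)}_n$ and $u=\lambda+\frac k2$. We choose the sign of
$\lambda$ so that $\lambda\ne\frac12$, $2u\neq N$ and $\kappa_k(u)\ne0$. A sign
with $\operatorname{Re}\lambda\le0$ will do unless $\kappa_k(u)=0$. In that case
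$2\lambda\notin\ZZ$, and the other sign will do. Let $\check Q_k$ be $Q_k$ with its
$n$-th quadratic factor removed, so that
$Q_k(u\pm1)=(1\pm2\lambda)\check Q_k(u\pm1)$. We claim that
\begin{align}
Q_{k-1}(u)\Lambda_k(u)&=-\Gamma_k(u)\check Q_k(u+1),\label{one}\\
Q_{k+1}(u)\Lambda_k(u)&=-(2u-N)\kappa_{k+1}(u)\beta_{k+1}(u)
\check Q_k(u-1)Q_{k+1}(u+1).\label{two}
\end{align}
Equation (\ref{two}) is (\ref{reco}) for $k+1$, divided by $2\lambda-1$. If
$\lambda\ne-\frac12$, equation (\ref{one}) is (\ref{reco}) for $k$, divided by
$2\lambda+1$. If $\lambda=-\frac12$, then $u=\frac{k-1}2$, and the derivative of
(\ref{reco}) at this point is
\[
\check Q_k(u)\Lambda_{k-1}(u)=\Gamma_k(u)\check Q_k(u+1)+2Q_{k-1}(u)\Lambda_k(u).
\]
Here $\check Q_k(u)=\check Q_k(u+1)$ by symmetry. Also, an open monodromy matrix
is scalar at the origin, since $\cB(0)=\xi\rho(0)$. Its trace is then its size
times its first entry, which gives $\Lambda_{k-1}(u)=-\Gamma_k(u)$. So
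(\ref{one}) holds in this case too.

Eliminate $\Lambda_k(u)$ from (\ref{one}) and (\ref{two}), and divide by $2u-N$.
We obtain (\ref{cleared}) with each $P_i$ replaced by $\kappa_i\beta_i$. For
$k\ne\cM$ the factor $\kappa_k(u)=\kappa_{k+1}(u)\neq0$ cancels. For $k=\cM$ we
have $\kappa_k/\kappa_{k+1}=-e_{-\cM-2\xi}(\lambda)$. This is (\ref{BEo}).

If $2\xi\in\ZZ$, approximate $\xi$ by values with $2\xi\notin\ZZ$. The joint
spectrum of a commuting family is continuous, so $\Lambda$ is a limit of
eigenvalues for these values. The $M^{(k)}$ are bounded. Along a subsequence they
are constant and the $\lambda^{(k)}_n$ converge in ${\mathbb P}^1$. A root tending
to infinity contributes factors tending to $1$ to the $\cD_k$. It contributes
asymptotically equal factors to the two sides of the cleared equations of the
finite roots. So we may discard such roots and pass to the limit.
\finproof

\subsection{Example}

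Take $N=2$, $\cM=1$ and one vector site with $a_1=0$. Then
$b(u)=-2\xi u^2+2(u-1)K(u)$, where $K(u)$ acts on the spin. The eigenvalue on the
first basis vector has $Q_1=1$. The other one has $Q_1(u)=u(u-1)-\xi$, that is
$\lambda^2=\xi+\frac14$. The value $\lambda=-\frac12$, treated separately in the
proof, occurs for $\xi=0$.

\subsection*{Perspectives}

The two theorems go from eigenvalues to solutions of the Bethe equations. They do
not decide which solutions give eigenvalues. Lemma \ref{lem:res} does not depend
on the model, so one can try to apply it to trigonometric chains and to soliton
non-preserving boundaries. A general diagonal $K^+$ would need a further idea,
because our deformation separates the first basis vector from all the others.

\end{document}
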